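\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathcal C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\ddim{\mathbf{dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}

\title{Generic cluster characters and reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

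\begin{document}

\begin{abstract}
Let $\CC$ be the cluster category of a non-degenerate quiver with potential whose quiver has a reddening sequence. The reachability conjecture predicts that every rigid object of $\CC$ is obtained by mutations from the initial cluster-tilting object. The cluster monomials would then be exactly the generic cluster characters with a rigid cone. We prove this conjecture, in every rank, when the multiplicities of the arrows have a common divisor $d\geq 3$.

The two main steps need no divisibility. We show that generic objects do not depend on the cluster-tilting object, whether it is reachable or not. We also show that the generic dimension of the space of morphisms to any rigid object is a homogeneous function of the index. We do not settle the conjecture when the greatest common divisor of the multiplicities is $1$ or $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
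\tableofcontents

\section{Introduction and main results}

\subsection{Generic characters and cluster monomials}
Let $\CC$ be a Hom-finite triangulated 2-Calabi-Yau category with a cluster structure and a cluster-tilting object $T$. To each $\gamma\in K_0(\add T)$, Dupont \cite{Dup} attached a \emph{generic character}, the cluster character of the cone of a generic morphism of index $\gamma$ in $\add T$. He proved that the cluster monomials are generic characters. They come from the rigid objects which are \emph{reachable}, that is, which lie in $\add T'$ for some $T'$ obtained from $T$ by mutations.

For cluster categories of quivers with potential, the conjectures of \cite[\S 9]{Dup} are now well understood. Plamondon \cite{Pla} proved that generic characters are invariant under mutation, and that they need not lie in the cluster algebra. Qin \cite{Qin} proved that they form a basis of the upper cluster algebra when the quiver has a reddening sequence and the coefficients have full rank. It is still not known how to recognise the cluster monomials inside this basis.

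\subsection{The reachability conjecture}
The expected answer is that the word ``reachable'' can be dropped. This fails for the once-punctured torus \cite[Example 4.3]{Pla}, whose quiver has no reddening sequence. One is thus led to the following statement, see \cite{QinSurvey}.

\begin{conj}\label{conj:reach}
Let $W$ be a non-degenerate potential on a quiver $Q$ which has a reddening sequence. Then every rigid object of the cluster category $\CC_{(Q,W)}$ is reachable.
\end{conj}

For preprojective algebras the problem goes back to \cite{GLS}, and its monoidal counterpart goes back to \cite{HL}. Reachability is known for acyclic quivers \cite{BMRRT,Hub}, weighted projective lines \cite{BKL,FG} and surfaces other than once-punctured closed ones \cite{BZ,QZ,Yur}. The monoidal version was recently proved in acyclic type \cite{Sak}, and an analogous connectedness theorem was proved for cones over del Pezzo surfaces \cite{NV,Bou}. These proofs rely on a hereditary category or on the geometry of a surface.

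\subsection{Main results}
We say that a quiver is \emph{divisible by $d$} if the number of arrows from any vertex to any other is a multiple of $d$.

\begin{theorem}\label{theorem:main}
Conjecture \ref{conj:reach} holds if $Q$ is divisible by some integer $d\geq 3$. More precisely, any two cluster-tilting objects of $\CC_{(Q,W)}$ are then related by a sequence of mutations.
\end{theorem}

No assumption is made on the number of vertices, the oriented cycles or the rank of the exchange matrix. In every rank $n\geq 4$, the theorem applies to infinitely many quivers which are neither mutation-acyclic nor of finite mutation type (Section \ref{section:example}). It does not cover the quivers of Lie theory, which have simple arrows.

The proof rests on two results which hold for \emph{every} pair $(Q,W)$ as in Conjecture \ref{conj:reach}. The first one (Proposition \ref{prop:invariance}) says that the generic objects for $T$ are generic for any other cluster-tilting object. This extends Plamondon's theorem to cluster-tilting objects which are not known to be reachable. The second one is the following.

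\begin{theorem}\label{theorem:hom}
Let $(Q,W)$ be as in Conjecture \ref{conj:reach} and let $N$ be a rigid object of $\CC_{(Q,W)}$, reachable or not. Set
$$h_N(\gamma)=\min\{\dim\Hom(M,N)\ |\ \ind_T M=\gamma\}.$$
Then $h_N(k\gamma)=k\,h_N(\gamma)$ for any $\gamma\in K_0(\add T)$ and any $k\geq 1$.
\end{theorem}

For reachable $N$, this follows from the work of Fei \cite{Fei}. His argument mutates $N$ to an initial object, which we cannot do here. Instead we extract a $p$-th root of a generic character with the Frobenius splitting of the upper cluster algebra, introduced in \cite{BMRS}. We then compare this root with the generic basis. The comparison is in the spirit of the valuative independence of theta functions \cite{CMMM}.

Theorem \ref{theorem:main} follows by induction on $\dim\Ext^1(U,V)$ for rigid objects $U$ and $V$, like the classical surgery argument for curves on a surface. A non-split extension of $U$ and $V$ is closer to both of them, but it is usually not rigid. Taking a self-extension improves it, but doubles its size. Divisibility and Theorem \ref{theorem:hom} allow us to undo this doubling.

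\subsection{Organisation of the paper}
Section \ref{section:prelim} collects the results that we quote. Section \ref{section:change} studies an arbitrary change of cluster-tilting object, and Section \ref{section:homog} proves Theorem \ref{theorem:hom}. In Section \ref{section:descent} we replace arbitrary objects by rigid ones. Section \ref{section:reach} contains the proof of Theorem \ref{theorem:main} and its consequences. Sections \ref{section:example} and \ref{section:conj} give examples and open questions.

\section{Preliminaries}\label{section:prelim}
We work over $\mathbb C$. Quivers are finite and have no loops or 2-cycles. We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and $D$ for the duality of vector spaces.

\subsection{Cluster categories}\label{ssection:cat}
\begin{defi}
A quiver with potential $(Q,W)$ is \emph{admissible} if $W$ is non-degenerate in the sense of \cite{DWZ} and $Q$ has a reddening sequence.
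\end{defi}

We fix an admissible $(Q,W)$ with $n$ vertices. It is Jacobi-finite \cite{BDP,Qin}. Its cluster category $\CC=\CC_{(Q,W)}$ is thus a Hom-finite, Krull-Schmidt, algebraic 2-Calabi-Yau category \cite{Ami}. It has a canonical cluster-tilting object $T$, and $A=\End(T)^{\rm op}$ is the Jacobian algebra. The functor $F=\Hom(T,-)$ induces an equivalence $\CC/(T[1])\to A\textrm{-mod}$. Cluster-tilting objects are always basic. We use the following facts.
\begin{itemize}
\item[(P1)] Every rigid object lies in $\add T'$ for some cluster-tilting object $T'$. The indices of the indecomposable summands of $T'$ form a basis of $K_0(\add T)\simeq\Z^n$ \cite{DK}.
\item[(P2)] Mutations and restrictions to full subquivers of $(Q,W)$ are admissible \cite{Mul,Lab}. If $T'$ is reachable, then $(\CC,T')$ is equivalent to the pair attached to the corresponding mutation of $(Q,W)$ \cite{KY}.
\item[(P3)] The object $T[1]$ is reachable \cite{BDP,Qin}. Hence the shift of a reachable object is reachable.
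\item[(P4)] The mutation graph of cluster-tilting objects is isomorphic to that of support $\tau$-tilting pairs over $A$. Let $T_k$ be the summand of $T$ at a vertex $k$ and $e_k\in A$ the associated idempotent. The cluster-tilting objects containing $T_k[1]$ correspond to the support $\tau$-tilting pairs over $A/Ae_kA$ \cite{AIR}. This quotient is the Jacobian algebra of the restriction of $(Q,W)$ to the other vertices.
\end{itemize}

\subsection{Indices}
Any object $M$ has a \emph{presentation}, that is, a triangle
\begin{equation}\label{eq:pres}
T^1\xrightarrow{f}T^0\xrightarrow{\pi} M\xrightarrow{\epsilon} T^1[1]
\end{equation}
with $T^0,T^1\in\add T$. Its \emph{index} is $\ind_TM=[T^0]-[T^1]$. The morphism $f$ is the direct sum of an identity and of a radical morphism, and the latter is determined by $M$ up to isomorphism. In particular, two elements of $\Hom(T^1,T^0)$ have isomorphic cones if and only if they lie in the same orbit under $\Aut(T^0)\times\Aut(T^1)$.

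Let $S_1,\dots,S_n$ be the simple $A$-modules, and let $B=B_T$ be the exchange matrix, with entries $b_{ij}=\ext^1(S_j,S_i)-\ext^1(S_i,S_j)$. By \cite[Proposition 2.2 and Lemma 2.3]{Palu}, any triangle $M'\to M\to M''\xrightarrow{\xi}M'[1]$ satisfies
\begin{equation}\label{eq:index}
\ind_TM=\ind_TM'+\ind_TM''+B\,\ddim\im F\xi .
\end{equation}

\begin{lem}\label{lem:half}
Let $M$ be an object with a presentation \eqref{eq:pres}.
\begin{enumerate}
\item If $M$ is not rigid, there exists $\xi:M\to M[1]$ such that $F\xi\neq0$.
\item The orbit of $f$ has codimension $\frac12\ext^1(M,M)$ in $\Hom(T^1,T^0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I\subset\Hom(M,M[1])$ be the space of morphisms factoring through $\add T[1]$. By \cite[Lemma 3.3]{Palu}, $I$ is dual to $\Hom(M,M[1])/I$. So it has half the total dimension, which gives (1). Since $T$ is rigid, the map $\phi\mapsto \pi[1]\,\phi[1]\,\epsilon$ sends $\Hom(T^1,T^0)$ onto $I$. Its kernel is $\End(T^0)f+f\End(T^1)$, the tangent space to the orbit. This gives (2).
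\end{proof}

\subsection{Generic objects and generic characters}
Let $\gamma\in\Z^n$. A \emph{generic object of index $\gamma$} is the cone of a morphism in a sufficiently small dense open subset of $\Hom(T^1,T^0)$, where $[T^0]-[T^1]=\gamma$. By the stability theorem \cite[Theorem 3.5]{Dup}, generic values do not depend on the choice of $T^0$ and $T^1$. We denote by $L_\gamma$ the image of a generic object under $F$.

For an object $N$, set
$$\eta_N(\gamma)=\min\{\hom_A(FM,FN)\ |\ \ind_TM=\gamma\}.$$
The space $\Hom_A(FM,FN)$ is the kernel of $\Hom(f,N)$, so its dimension is upper semicontinuous in $f$. The minimum is therefore attained by generic objects. Taking direct sums shows that $\eta_N$ is subadditive. Applying $\Hom(-,N)$ to \eqref{eq:pres} gives
\begin{equation}\label{eq:hom}
\hom(M,N)=\hom_A(FM,FN)+\hom_A(FM,F(N[-1]))-\ind_TM\cdot\ddim F(N[-1]).
\end{equation}
So generic objects also attain the minimum $h_N(\gamma)$ of Theorem \ref{theorem:hom}, and $h_N-\eta_N-\eta_{N[-1]}$ is linear.

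We need generic characters with principal coefficients. Let $\Gr^{\mathbf e}(L)$ be the variety of quotients of a module $L$ with dimension vector $\mathbf e$. Set $\hat y_j=y_j\prod_ix_i^{-b_{ij}}$ and
$$X(\gamma)=\mathbf x^{-\gamma}\sum_{\mathbf e}\chi(\Gr^{\mathbf e}(L_\gamma))\,\hat{\mathbf y}^{\mathbf e}.$$
Setting all $y_j=1$ gives the generic character of \cite{Dup}. Consider the following condition on a Laurent polynomial $\Phi$ in the $x_i$ and $y_i$.
\begin{itemize}
\item[(L)] For any vertex $k$ and any $m>0$, the coefficient of $x_k^{-m}$ in $\Phi$ is divisible by $(1+\hat y_k)^m$.
\end{itemize}
By \cite[Corollary 1.9]{BFZ}, the elements of $\Z[\mathbf x^{\pm1},\mathbf y^{\pm1}]$ satisfying (L) form the upper cluster algebra $\mathcal U$ of $-B$ with inverted principal coefficients.

\begin{theorem}[{\cite[Theorem 1.3]{Pla}, \cite[\S 1.2]{Qin}}]\label{theorem:basis}
The elements $\mathbf y^{\mathbf b}X(\gamma)$, with $\mathbf b,\gamma\in\Z^n$, form a $\Z$-basis of $\mathcal U$.
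\end{theorem}

\section{Changing the cluster-tilting object}\label{section:change}
In this section $T'$ is an arbitrary cluster-tilting object. It is not assumed to be reachable.

\subsection{The change of index}
Let $G:K_0(\add T')\to K_0(\add T)$ be the isomorphism sending $[N]$ to $\ind_TN$. Let $\sigma\subset\mathbb R^n$ be the simplicial cone spanned by the indices of the summands of $T'$. For an $A$-module $L$, let $tL$ be the sum of the images of all morphisms $FT'\to L$, and set $q(L)=\ddim L/tL$. The next lemma is standard in $\tau$-tilting theory.

\begin{lem}\label{lem:torsion}
Let $L$ be an $A$-module and let $M$ be an object of $\CC$.
\begin{enumerate}
\item For any $N\in\add T'$, we have $\hom_A(L,F(N[1]))=-\ind_TN\cdot q(L)$.
\item For $\theta$ in the interior of $\sigma$, the module $L/tL$ is the unique quotient of $L$ on whose dimension vector $\theta$ is minimal.
\item $\ind_TM+Bq(FM)=G(\ind_{T'}M)$.
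\end{enumerate}
\end{lem}
\begin{proof}
Let $N\in\add T'$, with a presentation $T^1\to T^0\to N$. For a module $K$, the map $\Hom_A(FT^0,K)\to\Hom_A(FT^1,K)$ has kernel $\Hom_A(FN,K)$. Denote its cokernel by $E(N,K)$. Then
\begin{equation}\label{eq:euler}
\ind_TN\cdot\ddim K=\hom_A(FN,K)-\dim E(N,K).
\end{equation}
The sequence $0\to F(N[1])\to F(T^1[2])\to F(T^0[2])$ is exact, and $F(T^i[2])$ is the image of $FT^i$ under the Nakayama functor. Hence $E(N,K)\simeq D\Hom_A(K,F(N[1]))$.

The space $E(N,FT')$ embeds in $\Ext^1(N,T')=0$, and $E(N,-)$ is right exact. So $E(N,-)$ vanishes on the quotients of $tL$. The snake lemma then gives
$$\Hom_A(FN,L/tL)=0,\qquad E(N,L)\simeq E(N,L/tL).$$
With \eqref{eq:euler}, this proves (1).

It also shows that any element of $\sigma$ is non-negative on the quotients of $tL$ and non-positive on the submodules of $L/tL$. As $\sigma$ has full dimension, these inequalities are strict for interior $\theta$ and non-zero modules. For a submodule $K\subset L$, we have
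$$\theta\cdot\ddim L/K-\theta\cdot q(L)=\theta\cdot\ddim tL/(K\cap tL)-\theta\cdot\ddim K/(K\cap tL).$$
This is positive unless $K=tL$, which proves (2).

Finally take a triangle $T'^1\to T'^0\to M\xrightarrow{\epsilon}T'^1[1]$ with $T'^i\in\add T'$. Any morphism $T'\to M$ factors through $T'^0$, and $F$ is full. So the image of $FT'^0\to FM$ is $t(FM)$, and $\ddim\im F\epsilon=q(FM)$. Now (3) is \eqref{eq:index}.
\end{proof}

By (1), the vector $q(FM)$ takes a constant value $q(\gamma)$ on generic objects $M$ of index $\gamma$, and
\begin{equation}\label{eq:eta}
\eta_{N[1]}(\gamma)=-\ind_TN\cdot q(\gamma)\qquad\textrm{for }N\in\add T'.
\end{equation}
By (3), these objects have index $\varphi(\gamma)=G^{-1}(\gamma+Bq(\gamma))$ with respect to $T'$.

\subsection{Invariance of generic objects}
\begin{prop}\label{prop:invariance}
A generic object of index $\gamma$ for $T$ is a generic object of index $\varphi(\gamma)$ for $T'$. In particular, $\varphi$ is injective.
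\end{prop}
\begin{proof}
Fix a space $\mathcal P=\Hom(T^1,T^0)$ of index $\gamma$. For a space $\mathcal P'=\Hom(T'^1,T'^0)$ of index $\varphi(\gamma)$, let $\mathcal Z\subset\mathcal P\times\mathcal P'$ be the set of pairs $(f,f')$ with isomorphic cones.

The set $\mathcal Z$ is constructible. Indeed, choose a minimal $A_\infty$-model of a dg enhancement of $\CC$, and view the two cones as twisted complexes. In each degree, the morphism complexes between them are finite dimensional spaces which do not depend on $(f,f')$. Their differentials and compositions are polynomial in $(f,f')$. The existence of mutually inverse morphisms up to homotopy is thus a constructible condition.

There are countably many choices of $\mathcal P'$, and $\mathbb C$ is uncountable. So $\mathcal Z$ dominates $\mathcal P$ for one choice. It still does after adding a common summand to $T'^0$ and $T'^1$.

Let $\mathcal O$ be any dense open subset of $\mathcal P$ which lies in the image of $\mathcal Z$ and on which the orbits have constant codimension $c$. Let $\mathcal Z_{\mathcal O}$ be its preimage in $\mathcal Z$. The fibres of $\mathcal Z_{\mathcal O}\to\mathcal O$ are orbits in $\mathcal P'$. They also have codimension $c$, by Lemma \ref{lem:half}(2) applied to $T$ and to $T'$. Therefore
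$$\dim\mathcal Z_{\mathcal O}=\dim\mathcal P+\dim\mathcal P'-c.$$
Each fibre of $\mathcal Z_{\mathcal O}\to\mathcal P'$ lies in one orbit meeting $\mathcal O$, so it has dimension at most $\dim\mathcal P-c$. Hence $\mathcal Z_{\mathcal O}$ dominates $\mathcal P'$. This is the first assertion.

If $\varphi(\gamma_1)=\varphi(\gamma_2)$, we can use the same space $\mathcal P'$ for $\gamma_1$ and $\gamma_2$. The two dense constructible images meet. Some object thus has both $\gamma_1$ and $\gamma_2$ as its index for $T$, so $\gamma_1=\gamma_2$.
\end{proof}

\section{Homogeneity of generic dimensions}\label{section:homog}

\subsection{Roots of generic characters}
\begin{lem}\label{lem:root}
Let $\gamma\in\Z^n$. There exist an infinite set $\Pi$ of primes and an element
$$\Phi=\mathbf x^{-\gamma}\sum_{\mathbf e\geq0}c_{\mathbf e}\hat{\mathbf y}^{\mathbf e}\in\mathcal U\otimes\Q$$
with $c_0=1$ and the following property. Whenever $c_{\mathbf e}\neq0$ and $p\in\Pi$, the module $L_{p\gamma}$ has a quotient of dimension vector $p\mathbf e$.
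\end{lem}
\begin{proof}
For a prime $p$, let $\mathcal S_p$ be the set of $\mathbf e\in\Z^n$ such that $\chi(\Gr^{p\mathbf e}(L_{p\gamma}))\neq0$. Semicontinuity gives $\ddim L_{p\gamma}\leq p\,\ddim L_\gamma$. So $\mathcal S_p$ lies in the finite box $0\leq\mathbf e\leq\ddim L_\gamma$. We can thus choose an infinite set $\Pi$ of primes for which $\mathcal S_p$ is the same set $\mathcal S$.

Let $p\in\Pi$. Define a linear operator $\kappa$ on $\mathbb F_p[\mathbf x^{\pm1},\mathbf y^{\pm1}]$ which sends a monomial to its $p$-th root if this root is a monomial, and to $0$ otherwise. It satisfies $\kappa(a^pb)=a\kappa(b)$. The coefficient of $x_k^{-m}$ in $\kappa(\Psi)$ is the image under $\kappa$ of the coefficient of $x_k^{-pm}$ in $\Psi$. It follows that $\kappa$ preserves condition (L). Hence
$$\kappa(X(p\gamma))=\mathbf x^{-\gamma}\sum_{\mathbf e\in\mathcal S}\chi(\Gr^{p\mathbf e}(L_{p\gamma}))\,\hat{\mathbf y}^{\mathbf e}$$
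satisfies (L) over $\mathbb F_p$, and its coefficient at $\mathbf e=0$ is $1$.

Now consider unknowns $c_{\mathbf e}$ for $\mathbf e\in\mathcal S$. Condition (L) for $\mathbf x^{-\gamma}\sum c_{\mathbf e}\hat{\mathbf y}^{\mathbf e}$ says that finitely many remainders vanish, for divisions by the monic polynomials $(1+\hat y_k)^m$. Together with $c_0=1$, it is a finite linear system with integer coefficients which does not depend on $p$. This system has a solution modulo infinitely many primes, so it has a rational solution.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:hom}}
By \eqref{eq:hom}, it is enough to show that $\eta_{N[1]}(k\gamma)=k\,\eta_{N[1]}(\gamma)$ for every rigid object $N$. Choose a cluster-tilting object $T'$ with $N\in\add T'$ and use the notation of Section \ref{section:change}.

Take $\Phi$ and $\Pi$ as in Lemma \ref{lem:root}, and expand $\Phi$ in the basis of Theorem \ref{theorem:basis}. For the grading $\deg(\mathbf x^{\mathbf a}\mathbf y^{\mathbf b})=-\mathbf a-B\mathbf b$, the element $\Phi$ has degree $\gamma$ and $\mathbf y^{\mathbf b}X(\gamma')$ has degree $\gamma'-B\mathbf b$. We therefore obtain a finite sum
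\begin{equation}\label{eq:expand}
\sum_{\mathbf e}c_{\mathbf e}\hat{\mathbf y}^{\mathbf e}=\sum_{\mathbf b}\lambda_{\mathbf b}\,\hat{\mathbf y}^{\mathbf b}\sum_{\mathbf e}\chi(\Gr^{\mathbf e}(L_{\gamma+B\mathbf b}))\,\hat{\mathbf y}^{\mathbf e}.
\end{equation}
If $\mathbf b$ is componentwise minimal with $\lambda_{\mathbf b}\neq0$, then $\hat{\mathbf y}^{\mathbf b}$ does not cancel, so $\mathbf b\geq0$. Hence all the vectors $\mathbf b$ which occur are non-negative, and $\lambda_0=c_0=1$.

Let $\theta$ be an interior point of $\sigma$ whose coordinates are linearly independent over $\Q$. By Lemma \ref{lem:torsion}(2), the $\theta$-minimal exponent in the summand indexed by $\mathbf b$ is
$$m(\mathbf b)=\mathbf b+q(\gamma+B\mathbf b),$$
and its coefficient is $\lambda_{\mathbf b}$.

The map $m$ is injective. Indeed, we have $\gamma+Bm(\mathbf b)=G\varphi(\gamma+B\mathbf b)$. So $m(\mathbf b)=m(\mathbf b')$ implies $B\mathbf b=B\mathbf b'$ by Proposition \ref{prop:invariance}. The two values of $q$ then agree, and $\mathbf b=\mathbf b'$.

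It follows that the $\theta$-smallest of the exponents $m(\mathbf b)$ with $\lambda_{\mathbf b}\neq0$ does not cancel in \eqref{eq:expand}. Since $\lambda_0\neq0$, there exists $\mathbf e$ with $c_{\mathbf e}\neq0$ and $\theta\cdot\mathbf e\leq\theta\cdot q(\gamma)$. For $p\in\Pi$, the vector $p\mathbf e$ is the dimension vector of a quotient of $L_{p\gamma}$. By Lemma \ref{lem:torsion}(2) again,
$$\theta\cdot q(p\gamma)\leq p\,\theta\cdot\mathbf e\leq p\,\theta\cdot q(\gamma).$$
By density, the inequality between the outer terms holds for every $\theta\in\sigma$. Take $\theta=\ind_TN$ and write $\eta=\eta_{N[1]}$. Then \eqref{eq:eta} gives $p\,\eta(\gamma)\leq\eta(p\gamma)$ for all $p\in\Pi$.

Finally let $k\geq1$. Choose $p\in\Pi$ with $p\geq k$, and write $p=ak+r$ with $a\geq1$ and $r\geq0$. Subadditivity gives
$$p\,\eta(\gamma)\leq\eta(p\gamma)\leq a\,\eta(k\gamma)+r\,\eta(\gamma).$$
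Thus $k\,\eta(\gamma)\leq\eta(k\gamma)$. The opposite inequality is again subadditivity. \qed

\begin{rmq}
Combined with \cite[Theorem 3.6]{Fei}, this shows that
$$\eta_N(\gamma)=\max_{K\subset FN}\gamma\cdot\ddim K$$
for every rigid $N$ and every $\gamma$, without passing to a multiple of $\gamma$.
\end{rmq}

\section{From arbitrary objects to rigid objects}\label{section:descent}
In this section, $\mathcal N$ denotes a finite set of rigid objects of $\CC$.

\subsection{Dividing an object}
\begin{lem}\label{lem:divide}
Let $T'$ be a reachable cluster-tilting object. Let $Z$ be an object with $\ind_{T'}Z=d\gamma$, where $d\geq1$ and $\gamma\neq0$. Then there exists a non-zero object $M$ such that $d\hom(M,N)\leq\hom(Z,N)$ for all $N\in\mathcal N$.
\end{lem}
\begin{proof}
By (P2), Theorem \ref{theorem:hom} applies to $T'$. Let $M$ be a generic object of index $\gamma$ for $T'$. It is non-zero, and for all $N\in\mathcal N$ we have
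$$d\hom(M,N)=d\,h_N(\gamma)=h_N(d\gamma)\leq\hom(Z,N).\qedhere$$
\end{proof}

A non-zero object may have index zero. One mutation removes this difficulty.

\begin{lem}\label{lem:nonzero}
Assume that $Q$ has no isolated vertex, and let $Z\neq0$. Then $\ind_{T'}Z\neq0$, where $T'$ is $T$ or one of its $n$ mutations.
\end{lem}
\begin{proof}
Assume that $\ind_TZ=0$. Then $Z$ is the cone of a radical endomorphism $f$ of a non-zero object $T^0\in\add T$. Choose a vertex $k$ such that $T_k$ has multiplicity $a>0$ in $T^0$. Set $T'=\mu_k(T)$ and $F'=\Hom(T',-)$.

We have $F'(T_j[1])=0$ for $j\neq k$. Since there is no loop at $k$, the module $F'(T_k[1])$ is the one-dimensional simple module $S'_k$. Radical endomorphisms of $T_k$ are nilpotent, so they act by zero on it. Hence $F'(f[1])=0$. Apply \eqref{eq:index} for $T'$ to the triangles
$$T^0\to Z\to T^0[1]\to T^0[1]\qquad\textrm{and}\qquad T^0\to0\to T^0[1]\xrightarrow{\sim}T^0[1].$$
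We get
$$\ind_{T'}Z=\ind_{T'}T^0+\ind_{T'}T^0[1]=-a\,B_{T'}\,\ddim S'_k.$$
This is non-zero because $k$ is not isolated in $\mu_k(Q)$.
\end{proof}

\subsection{The descent}
\begin{prop}\label{prop:descent}
Assume that $Q$ is divisible by $d\geq3$ and has no isolated vertex. For any non-zero object $E$, there exists a non-zero rigid object $R$ such that $\hom(R,N)\leq\hom(E,N)$ for all $N\in\mathcal N$.
\end{prop}
\begin{proof}
We may assume that $\mathcal N$ contains $T[2]$. Recall that $\hom(M,T[2])=\dim FM$ for any object $M$. Among the non-zero objects $R$ which satisfy the required inequalities, choose one with $\dim FR$ minimal. We show that it is rigid.

If it is not, Lemma \ref{lem:half}(1) provides a triangle
$$R\to Y\to R\xrightarrow{\xi}R[1]$$
with $F\xi\neq0$. Set $Z=Y\oplus R^{d-2}$. This object is non-zero since $d\geq3$. The long exact sequences give
$$\hom(Z,N)\leq d\hom(R,N)\ \textrm{ for all }N\in\mathcal N,\qquad\dim FZ<d\dim FR.$$

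By Lemma \ref{lem:nonzero}, there is a reachable $T'$ with $\ind_{T'}Z\neq0$. By \eqref{eq:index},
$$\ind_{T'}Z=d\ind_{T'}R+B_{T'}\,\ddim\im\Hom(T',\xi).$$
Divisibility by $d$ is preserved by matrix mutation, so $\ind_{T'}Z$ is divisible by $d$. Lemma \ref{lem:divide} now gives a non-zero object $M$ with $\hom(M,N)\leq\hom(R,N)$ for all $N\in\mathcal N$ and $\dim FM<\dim FR$. This contradicts the choice of $R$.
\end{proof}

\section{Reachability}\label{section:reach}

\subsection{Proof of Theorem \ref{theorem:main}}
We prove by induction on $n$ that the mutation graph of cluster-tilting objects is connected. The case $n=0$ is trivial. If $Q$ has an isolated vertex, then $A=\mathbb C\times A'$, where $A'$ is the Jacobian algebra of the restriction to the other vertices. By (P4), the graph is the product of an edge with the graph of $A'$, and we conclude by induction. We now assume that $Q$ has no isolated vertex.

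\emph{Step 1. If $U$ is a reachable indecomposable object, then every cluster-tilting object containing $U$ is reachable.} By (P2), we may assume that $U=T_k$. The restriction of $(Q,W)$ to the vertices other than $k$ is admissible and divisible by $d$. By induction and (P4), the cluster-tilting objects containing $T_k[1]$ form a connected subgraph. Shifting back, so do those containing $T_k$, and $T$ is one of them.

\emph{Step 2. Every indecomposable rigid object is reachable.} Assume the contrary. Choose indecomposable rigid objects $U$ and $V$, with $U$ reachable and $V$ not reachable, such that $s=\ext^1(V,U)$ is minimal. If $s=0$, then $U\oplus V$ is a summand of a cluster-tilting object by (P1), which contradicts Step 1. So there is a triangle
$$U\to E\to V\xrightarrow{\xi}U[1]$$
with $\xi\neq0$. We have $E\neq0$, since otherwise $V\simeq U[1]$ would be reachable by (P3).

As $U$ and $V$ are rigid, we have exact sequences
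\begin{align*}
&\Hom(U,U)\to\Ext^1(V,U)\to\Ext^1(E,U)\to0,\\
&\Hom(V,V)\to\Ext^1(V,U)\to\Ext^1(V,E)\to0.
\end{align*}
In each of them the identity is sent to $\pm\xi$. With the 2-Calabi-Yau property, we obtain $\ext^1(E,U)<s$ and $\ext^1(E,V)<s$.

Apply Proposition \ref{prop:descent} to $E$ and $\mathcal N=\{U[1],V[1]\}$, and take an indecomposable summand of the result. We get an indecomposable rigid object $R$ with
$$\ext^1(R,U)<s\qquad\textrm{and}\qquad\ext^1(R,V)<s.$$
If $R$ is reachable, the pair $(R,V)$ contradicts the minimality of $s$. If it is not, the pair $(U,R)$ does.

By Steps 1 and 2, every cluster-tilting object is reachable. By (P1), so is every rigid object. \qed

\subsection{Consequences}
\begin{corol}
Let $(Q,W)$ be admissible, with $Q$ divisible by some $d\geq3$.
\begin{enumerate}
\item The cluster monomials are exactly the generic characters whose generic object is rigid.
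\item The mutation graph of support $\tau$-tilting modules over the Jacobian algebra is connected. Every chamber of its wall-and-chamber structure is the cone of a reachable cluster-tilting object.
\item Let $(Q',W')$ be a reduced Jacobi-finite quiver with potential such that $\CC_{(Q',W')}$ is triangle equivalent to $\CC_{(Q,W)}$. Then $Q'$ is mutation-equivalent to $Q$.
\end{enumerate}
\end{corol}
\begin{proof}
Assertion (1) follows from Theorem \ref{theorem:main} and \cite[Theorem 4.1 and Proposition 4.2]{Dup}. Assertion (2) follows from (P4), since every chamber is the cone of a support $\tau$-tilting pair \cite{Asa}. For (3), the canonical cluster-tilting object of $\CC_{(Q',W')}$ gives a cluster-tilting object of $\CC$ with quiver $Q'$. It is reachable, and we apply (P2).
\end{proof}

\section{An explicit example}\label{section:example}
Start with the oriented triangle having $3$ arrows $1\to2$, $3$ arrows $2\to3$ and $9$ arrows $3\to1$. Its mutation at $2$ is acyclic, so it has a reddening sequence. Add a source $4$ with $3$ arrows to each of the vertices $1$, $2$ and $3$, and call the result $Q$. Adding a source preserves the existence of a reddening sequence \cite{BM}. So Theorem \ref{theorem:main} applies to $Q$ with any non-degenerate potential. The exchange matrix of $Q$ has Pfaffian $\pm45$.

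The quiver $Q$ is of infinite mutation type, since it is connected, has four vertices and has a triple arrow. It is not mutation-acyclic either. Otherwise, by \cite{Sev}, one could give signs to its six edges so that a triangle has an odd number of positive edges exactly when it is oriented. Each edge lies in two of the four triangles, so the number of oriented triangles would be even. But $Q$ has exactly one.

The same argument works for any positive multiples of $3$ as multiplicities of the arrows leaving $4$. One may also go on mutating and adding sources with multiplicities divisible by $3$. In this way we obtain infinitely many examples in each rank $n\geq4$.

\section{Open questions}\label{section:conj}

\subsection{Small divisors}
The inequality $d\geq3$ was used only to ensure that $Z\neq0$ in Proposition \ref{prop:descent}. For $d=2$ we have $Z=Y$, which vanishes only if $\xi$ is an isomorphism. So Theorem \ref{theorem:main} also holds for $d=2$, provided that no cluster category obtained from $(Q,W)$ by mutations and restrictions has a non-zero object $M$ with $M\simeq M[1]$.

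Without such a condition, Proposition \ref{prop:descent} is false. For the Kronecker quiver, the indecomposable rigid objects form a sequence $(U_j)_{j\in\Z}$ with $\ext^1(U_i,U_j)=|i-j|-1$ for $i\neq j$. A simple regular module $E$ satisfies $\ext^1(E,U_j)=1$ for all $j$. No non-zero rigid object $R$ satisfies both $\ext^1(R,U_0)\leq1$ and $\ext^1(R,U_5)\leq1$. A proof of Conjecture \ref{conj:reach} for all quivers along these lines would need a way to get round such objects $E$.

\subsection{Non-rigid targets}
Does Theorem \ref{theorem:hom} remain true when $N$ is a generic object which is not rigid? This holds for mutation-acyclic quivers \cite{Fei}. Our proof uses rigidity in order to place $N$ in a cluster-tilting object.

\begin{thebibliography}{BMRRT}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten. $\tau$-tilting theory. \emph{Compos. Math.} 150 (2014).

\bibitem[Ami]{Ami} C. Amiot. Cluster categories for algebras of global dimension 2 and quivers with potential. \emph{Ann. Inst. Fourier} 59 (2009).

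\bibitem[Asa]{Asa} S. Asai. The wall-chamber structures of the real Grothendieck groups. \emph{Adv. Math.} 381 (2021).

\bibitem[BDP]{BDP} T. Br\"ustle, G. Dupont, M. P\'erotin. On maximal green sequences. \emph{Int. Math. Res. Not.} (2014).

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky. Cluster algebras III: Upper bounds and double Bruhat cells. \emph{Duke Math. J.} 126 (2005).

\bibitem[BKL]{BKL} M. Barot, D. Kussin, H. Lenzing. The cluster category of a canonical algebra. \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem[BM]{BM} E. Bucher, J. Machacek. Reddening sequences for Banff quivers and the class $\mathcal P$. \emph{SIGMA} 16 (2020).

\bibitem[BMRRT]{BMRRT} A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov. Tilting theory and cluster combinatorics. \emph{Adv. Math.} 204 (2006).

\bibitem[BMRS]{BMRS} A. Benito, G. Muller, J. Rajchgot, K. Smith. Singularities of locally acyclic cluster algebras. \emph{Algebra Number Theory} 9 (2015).

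\bibitem[Bou]{Bou} P. Bousseau. Geometric helices on del Pezzo surfaces from tilting. arXiv:2603.22065.

\bibitem[BZ]{BZ} T. Br\"ustle, J. Zhang. On the cluster category of a marked surface without punctures. \emph{Algebra Number Theory} 5 (2011).

\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller. Valuative independence and cluster theta reciprocity. arXiv:2505.09585.

\bibitem[DK]{DK} R. Dehy, B. Keller. On the combinatorics of rigid objects in 2-Calabi-Yau categories. \emph{Int. Math. Res. Not.} (2008).

\bibitem[Dup]{Dup} G. Dupont. Generic cluster characters. \emph{Int. Math. Res. Not.} (2012).

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky. Quivers with potentials and their representations I: Mutations. \emph{Selecta Math.} 14 (2008).

\bibitem[Fei]{Fei} J. Fei. Tropical $F$-polynomials and general presentations. \emph{J. Lond. Math. Soc.} 107 (2023). arXiv:1911.10513.

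\bibitem[FG]{FG} C. Fu, S. Geng. On cluster-tilting graphs for hereditary categories. \emph{Adv. Math.} 383 (2021).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer. Rigid modules over preprojective algebras. \emph{Invent. Math.} 165 (2006).

\bibitem[HL]{HL} D. Hernandez, B. Leclerc. Cluster algebras and quantum affine algebras. \emph{Duke Math. J.} 154 (2010).

\bibitem[Hub]{Hub} A. Hubery. The cluster complex of an hereditary artin algebra. \emph{Algebr. Represent. Theory} 14 (2011).

\bibitem[KY]{KY} B. Keller, D. Yang. Derived equivalences from mutations of quivers with potential. \emph{Adv. Math.} 226 (2011).

\bibitem[Lab]{Lab} D. Labardini-Fragoso. Quivers with potentials associated to triangulated surfaces. \emph{Proc. Lond. Math. Soc.} 98 (2009).

\bibitem[Mul]{Mul} G. Muller. The existence of a maximal green sequence is not invariant under quiver mutation. \emph{Electron. J. Combin.} 23 (2016).

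\bibitem[NV]{NV} A. Nordskova, M. Van den Bergh. NCCRs of cones over del Pezzo surfaces. arXiv:2604.11319.

\bibitem[Pal]{Palu} Y. Palu. Cluster characters for 2-Calabi-Yau triangulated categories. \emph{Ann. Inst. Fourier} 58 (2008). arXiv:math/0703540.

\bibitem[Pla]{Pla} P.-G. Plamondon. Generic bases for cluster algebras from the cluster category. \emph{Int. Math. Res. Not.} (2013). arXiv:1111.4431.

\bibitem[Qin1]{Qin} F. Qin. Bases for upper cluster algebras and tropical points. \emph{J. Eur. Math. Soc.} 26 (2024). arXiv:1902.09507.

\bibitem[Qin2]{QinSurvey} F. Qin. Cluster algebras and their bases. arXiv:2108.09279.

\bibitem[QZ]{QZ} Y. Qiu, Y. Zhou. Cluster categories for marked surfaces: punctured case. \emph{Compos. Math.} 153 (2017).

\bibitem[Sak]{Sak} H. Sakamoto. Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras. arXiv:2611.34918.

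\bibitem[Sev]{Sev} A. Seven. Cluster algebras and symmetric matrices. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem[Yur]{Yur} T. Yurikusa. Density of $g$-vector cones from triangulated surfaces. \emph{Int. Math. Res. Not.} (2020).

\end{thebibliography}

\end{document}
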